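# Singular-hyperbolic attractors under white noise: stability of the Lyapunov spectrum, conditioned exponents, chaos in the stochastic Lorenz system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Lyapunov exponents $\chi_1>\chi_2=0>\chi_3$ of a three-dimensional singular-hyperbolic attractor are stable under small white noise. The noise may be additive or multiplicative, and may be driven by a single Brownian motion. If $\varepsilon$ is its amplitude and $s_i(M_T)$ are the singular values of the linearized flow, then
$$\lim_{\varepsilon\to0}\frac1T\log s_i(M_T)=\chi_i$$
in probability whenever $|\log\varepsilon|\ll T\le e^{c/\varepsilon^2}$. For nondegenerate additive noise, under a twisting condition, we obtain the same limit in infinite time for the process conditioned to stay near the attractor. These results apply to the Lorenz equations at the classical parameters. The exponents of the stationary process on $\mathbb R^3$ also converge, provided that the noise selects the attractor.

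## 1. Introduction

A positive Lyapunov exponent is the usual certificate of chaos, but the systems on which it is measured are never free of noise. It is natural to ask whether the exponents of a strange attractor survive a small random perturbation. Stability of the invariant measure does not settle this. Exponents are not averages of continuous functions on the phase space, and they can be discontinuous under random as well as deterministic perturbations ([Ki82, Bo]).

We study this question for the three-dimensional singular-hyperbolic attractors. The main example is the attractor of the Lorenz field
$$X(p)=\big(10(p_2-p_1),\ 28p_1-p_2-p_1p_3,\ p_1p_2-\tfrac83p_3\big).\tag{1}$$

Let $X,\sigma_1,\dots,\sigma_q$ be smooth vector fields on $\mathbb R^3$, and let $\Phi_t$ be the flow of $X$, defined for all $t\ge0$. Consider the Stratonovich equation
$$dx_t=X(x_t)\,dt+\varepsilon\sum_j\sigma_j(x_t)\circ dW^j_t.\tag{2}$$
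Let $M_t$ solve the linearized equation along $x_t$, with $M_0=I$, and let $s_1\ge s_2\ge s_3$ denote singular values. We are interested in the growth rates $\frac1T\log s_i(M_T)$ for large $T$ and small $\varepsilon$.

The corresponding question for the *measure* has been studied at length. Stochastic stability is due to Kifer [Ki88] for the geometric Lorenz model and to Metzger and Morales [MM] for transitive sectional-Anosov flows under elliptic diffusions; see [GV] for impulsive noise.

For the *exponents*, Young [Yo] and Ledrappier and Young [LY91] proved stability when the noise randomizes the linear cocycle itself. This is not the case in (2), where additive noise only moves the point at which $DX$ is evaluated. Positive exponents are known for other stochastic equations, such as the weakly damped Lorenz 96 model [BBP] and, in the conditioned sense, a Hopf normal form [BE]. For (1), chaotic random attractors and their exponents have been computed numerically ([CSG, GHL]), and the exponent transverse to the invariant axis was analyzed in [CH]. To our knowledge, the persistence of the spectrum of the Lorenz attractor under white noise has not been proved.

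There are two obstacles. First, the center-unstable plane expands area, which controls the sum of the first two exponents but not how this sum is shared. Because of the equilibrium, the plane does not split continuously into the flow direction and an expanded direction, and noise can mix the two. Second, in infinite time Gaussian noise makes large excursions, which destroy every invariant cone.

### 1.1. Statement of results

We consider a compact invariant set $\Lambda$ with the following property.

**1)** $\Lambda$ is a singular-hyperbolic attractor. That is:

- **1.a)** $\Lambda$ is an attracting set, it is the $\omega$-limit set of one of its points, and its equilibria are hyperbolic.
- **1.b)** There are a continuous invariant splitting $T_\Lambda\mathbb R^3=E^s\oplus E^{cu}$, with $\dim E^s=1$, and constants $C,\kappa>0$ such that for $t\ge0$
$$\|D\Phi_t|E^s\|\le Ce^{-\kappa t},\quad \|D\Phi_t|E^s\|\,\|(D\Phi_t|E^{cu})^{-1}\|\le Ce^{-\kappa t},\quad |\det D\Phi_t|E^{cu}|\ge C^{-1}e^{\kappa t}.$$

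Let $\mathcal B$ be the basin of attraction of $\Lambda$, $\mu$ its physical measure, and $\chi_1>\chi_2=0>\chi_3$ the exponents of $\mu$. A point $p\in\Lambda$ is *regular* if $X(p)\ne0$, and then we set $E^{cs}_p=E^s_p\oplus\mathbb RX(p)$. From the noise we ask only the following.

**2)** There are $j$ and a regular point $p\in\Lambda$ with $\sigma_j(p)\notin E^{cs}_p$.

**Theorem A (exponentially long times).** *Assume 1) and 2). There is $c>0$ with the following property. Let $T=T_\varepsilon$ satisfy $T/|\log\varepsilon|\to\infty$ and $T\le e^{c/\varepsilon^2}$. Let $x_0$ be independent of $W$, with values in a fixed compact subset of $\mathcal B$ and with density bounded by $e^{o(T)}$. Then, in probability as $\varepsilon\to0$,*
$$\frac1T\log s_i(M_T)\to\chi_i\quad(i=1,2,3),\qquad \frac1T\int_0^T\psi(x_t)\,dt\to\int\psi\,d\mu$$
*for every bounded continuous $\psi$.*

This is proved in Section 5. For the results in infinite time we use two further assumptions.

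**3)** The noise term of (2) is $\varepsilon S\,dW_t$, with $S$ an invertible $3\times3$ matrix.

**4)** (Twisting.) There is $p\in\Lambda$ with $D^2X(p)(\mathbb R^3,E^s_p)+E^s_p=\mathbb R^3$.

Assumption 3) implies 2). Under 3), the point $x_0$ in Theorem A may also be deterministic.

Conditioned Lyapunov exponents were introduced in [ELR] (see also [CC]) to describe a local attractor under unbounded noise. The next theorem gives their zero-noise limit.

**Theorem B (conditioned exponents).** *Assume 1), 3) and 4). Let $D\supset\Lambda$ be a bounded connected open set with $\overline D\subset\mathcal B$, and let $\tau_D$ be the exit time from $D$. For every $x\in D$ and $i=1,2,3$,*
$$\lim_{\varepsilon\to0}\ \limsup_{T\to\infty}\ \mathbb E_x\Big[\,\big|\tfrac1T\log s_i(M_T)-\chi_i\big|\ \Big|\ \tau_D>T\Big]=0.$$

Finally, suppose that the flow is dissipative.

**5)** There are $x_*$ and $C,c'>0$ with $\langle X(x),x-x_*\rangle\le C-c'|x-x_*|^2$ and $\|DX(x)\|\le C(1+|x|)$ for all $x$.

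Under 3) and 5), equation (2) has a unique stationary measure $\mu_\varepsilon$, and $\sup_{\varepsilon\le1}\int|x|^2d\mu_\varepsilon<\infty$ (see [Kh]). For $x_0$ distributed as $\mu_\varepsilon$, the limits $\lambda_i(\varepsilon)=\lim_{T\to\infty}\frac1T\log s_i(M_T)$ exist almost surely and are constant.

**Theorem C (stationary exponents).** *Assume 1), 3), 4) and 5). Suppose that $\mathcal B$ is dense in $\mathbb R^3$, or that $\mu_\varepsilon(K)\to1$ for some compact $K\subset\mathcal B$. Then $\mu_\varepsilon\to\mu$ weakly and $\lambda_i(\varepsilon)\to\chi_i$ for $i=1,2,3$. In particular $\lambda_1(\varepsilon)>0$ for all small $\varepsilon$.*

Theorems B and C are proved in Section 6. In Appendix II we check the assumptions for (1) and obtain the following.

**Corollary D (the Lorenz equations).** *For the field (1), Theorem A holds for every nonzero additive noise, for the scalar noise $\sigma(p)=p$ and for the rotation noise $\sigma(p)=(0,-p_3,p_2)$. Theorem B holds for every invertible $S$. Theorem C holds for every invertible $S$ for which one of its two hypotheses on $\mathcal B$ is satisfied.*

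The first two statements are unconditional. The third is not: Tucker's theorem [Tu] is local, and we do not prove that (1) has no other attractor. In general some global hypothesis is needed in Theorem C, since a distant sink could capture $\mu_\varepsilon$.

Several of our tools are classical. Computing exponents from measures on a bundle of frames goes back to Furstenberg and Khasminskii. The principle that noise removes mass from repelling directions is that of [Yo, LY91]. The entropy argument of Section 3 is in the line of [BR, CY, CCE], and the steering argument of Section 6 follows [FW]. The new step is in Section 4. There we use that $X(x_t)$ solves the linearized equation up to a martingale of size $\varepsilon$, and we study its coordinates in a moving frame, magnified by $1/\varepsilon$.

## 2. The attractor and its perturbations

In this section we recall what we need about $\mu$ and describe the action of the noise on frames. Except in Section 6.3, our arguments involve only a compact part of the phase space. We may therefore modify the vector fields far away and assume that they are bounded together with their derivatives. Then (2) generates a flow of diffeomorphisms $\varphi_{s,t}$. The letter $C$ denotes constants independent of $\varepsilon$.

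### 2.1. The physical measure

The bundle $E^s$ is expanded by the backward flow and $X$ is bounded on $\Lambda$. Hence $X(x)\in E^{cu}_x$ for $x\in\Lambda$. Put $f=\Phi_1$ and $J=|\det Df|E^{cu}|$.

**Theorem 2.1** ([APPV]; for the last statement see [LY85, Ar]). *The set $\Lambda$ carries a unique physical measure $\mu$. It is ergodic, its support is $\Lambda$, and $\chi_1=\int\log J\,d\mu$. Every ergodic invariant measure $\mu'$ of the flow on $\Lambda$ with $h_{\mu'}(f)=\int\log J\,d\mu'$ is physical, and so equals $\mu$.*

A linear change of time multiplies all exponents by the same constant and rescales $\varepsilon$. All but countably many time-$t$ maps of an ergodic flow are ergodic. Taking a long unit of time and using 1.b), we may thus assume:

- $\mu$ is ergodic for $f$;
- for $x\in\Lambda$, the map $Df(x)$ contracts $\mathbb R^3/E^{cu}_x$ by a factor at most $1/4$;
- for $x\in\Lambda$, the action of $Df(x)$ on planes has derivative of norm at most $1/4$ at $E^{cu}_x$.

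Here the distance $d$ between two planes is their angle.

**Corollary 2.2.** *If $\mu'$ is an $f$-invariant probability on $\Lambda$ with $h_{\mu'}(f)\ge\int\log J\,d\mu'$, then $\mu'=\mu$.*

*Proof.* The measure $\bar\mu=\int_0^1(\Phi_s)_*\mu'\,ds$ is flow invariant, with the same entropy and the same integral of $\log J$. Each of its ergodic components satisfies $h\le\int\log J$. For an equilibrium this holds because $0<\log J$. For any other component it is Ruelle's inequality, since one of the two exponents in $E^{cu}$ is zero. Hence equality holds for almost every component, and $\bar\mu=\mu$ by Theorem 2.1. As $\mu$ is extreme among $f$-invariant probabilities, $\mu'=\mu$. ∎

### 2.2. Frames

A *state* is a pair $\theta=(x,O)$, where $O=(e_1,e_2,e_3)$ is an orthonormal frame. We write $P(O)$ for the plane spanned by $e_1,e_2$. Frames evolve by the Gram–Schmidt procedure:
$$M_tO_0=O_tR_t,$$
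where $R_t$ is upper triangular with positive diagonal $r_1(t),r_2(t),r_3(t)$. The quantities $\log r_i$ are additive along orbits. Let $F$ be the time-one map on states for $\varepsilon=0$, and let $\rho_i(\theta)$ be the corresponding value of $\log r_i(1)$.

Take three frames whose first vectors form a basis and whose third vectors form a basis. Testing $M_t$ and $\wedge^2M_t$ on these bases gives
$$\max r_1\le s_1\le C\max r_1,\qquad \max r_1r_2\le s_1s_2\le C\max r_1r_2,\qquad s_1s_2s_3=r_1r_2r_3.\tag{3}$$
The maxima are over the three frames, and $C$ is unchanged if they are rotated together. So it is enough to study the $r_i$.

Extend $E^{cu}$ continuously to a neighborhood of $\Lambda$. The attractor has arbitrarily small compact neighborhoods $U$ with $\Phi_t(U)\subset U$ for $t\ge0$, $f(U)\subset\operatorname{int}U$ and $\bigcap_k f^k(U)=\Lambda$. Let $U'$ be a compact neighborhood of $U$, and put
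$$G=\{(x,O):\ x\in U,\ d(P(O),E^{cu}_x)\le\alpha\}.$$
Choose $\alpha$ small, then $U$ small, then $\delta_*$ small. By continuity, every diffeomorphism $g$ with $\|g-f\|_{C^2(U')}\le\delta_*$ has the following properties.

- **(g1)** For $x\in U$, the action of $Dg(x)$ on planes is $\frac12$-Lipschitz on the ball of radius $2\alpha$ around $E^{cu}_x$.
- **(g2)** For $(x,O)\in G$, the map $Dg(x)$ contracts $\mathbb R^3/P(O)$ by a factor at most $\frac12$. In other words, $r_3\le\frac12$.
- **(g3)** $g$ maps $G$ into $G$.

Property (g3) follows from (g1) as soon as $g(U)\subset U$ and $d(Dg(x)E^{cu}_x,E^{cu}_{g(x)})\le\alpha/2$ on $U$. By (g1), every $F$-invariant probability on $G$ is carried by
$$\hat\Lambda=\{(x,O):\ x\in\Lambda,\ P(O)=E^{cu}_x\}.$$

### 2.3. Stopping the noise

We use the following standard estimate. For every compact $K$ and all $m,\delta>0$ there is $c_0>0$ such that, for small $\varepsilon$,
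$$\mathbb P\Big(\sup_{t\le m}\|\varphi_{0,t}-\Phi_t\|_{C^2(K)}\ge\delta\Big)\le e^{-c_0/\varepsilon^2}.\tag{4}$$
For additive noise this follows from Gronwall's lemma and the Gaussian tail of $\sup|W|$. In general it follows from the large deviation principle for stochastic flows in the $C^2$ topology ([BC, BDM]), whose rate function is good and vanishes only at $\Phi$.

Fix a small $\delta_0$. In each interval $[k,k+1]$, switch off the noise at the first time $t$ at which $\|\varphi_{k,t}-\Phi_{t-k}\|_{C^2(U')}\ge\delta_0$, and switch it on again at time $k+1$. We call this the *stopped system*.

Its time-one maps $g_0,g_1,\dots$ are independent and identically distributed. If $\delta_0$ is small, they always satisfy $\|g_k-f\|_{C^2(U')}\le\delta_*$. So the stopped system defines a Markov chain $\theta_k$ on $G$. By (4), $g_k\to f$ in probability in $C^2(U')$ as $\varepsilon\to0$. Also by (4), for some $c_0>0$ the stopped system coincides with (2) up to time $n$ with probability at least $1-ne^{-c_0/\varepsilon^2}$. We fix $c\in(0,c_0)$.

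## 3. Empirical measures of the stopped system

In this section and the next we prove the following statement.

**Proposition 3.1.** *Assume 1) and 2). Let $n=n_\varepsilon$ satisfy $n/|\log\varepsilon|\to\infty$. Let $\theta_0=(x_0,O_0)$ be a random element of $G$, independent of the noise, and suppose that $x_0$ has density at most $\beta_\varepsilon=e^{o(n)}$. Then, for the stopped system and every continuous $\psi$,*
$$\frac1n\sum_{k<n}\psi(x_k)\to\int\psi\,d\mu,\qquad\frac1n\log r_i(n)\to\chi_i$$
*in probability.*

Let $\hat\nu_\varepsilon=\frac1n\sum_{k<n}\delta_{\theta_k}$. It suffices to work along a sequence $\varepsilon\to0$ for which the law of $\hat\nu_\varepsilon$ converges to a probability $\mathcal Q$ on the compact space of probabilities on $G$. Let $\nu=\int\nu'\,d\mathcal Q(\nu')=\lim\mathbb E\hat\nu_\varepsilon$.

Since $g_k\to f$ in probability, $\mathbb E|\hat\nu_\varepsilon(h\circ F)-\hat\nu_\varepsilon(h)|\to0$ for every continuous $h$. Hence $\mathcal Q$-almost every $\nu'$ is $F$-invariant, and so is carried by $\hat\Lambda$. For the same reason,
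$$\mathbb E\Big|\frac1n\log r_i(n)-\hat\nu_\varepsilon(\rho_i)\Big|\to0.\tag{5}$$

To identify the projection of $\nu$ we need a volume estimate, which is proved in Appendix I.

**Lemma 3.2.** *There are $C,\delta_1>0$ with the following property. Fix maps $g_0,\dots,g_{n-1}$ as above, a state $\theta_0\in G$ and $\delta\le\delta_1$. The set of points $x_0'$ whose orbit satisfies $|x'_k-x_k|\le\delta$ for $0\le k\le n$ has volume at most $e^{C\delta n}/(r_1(n)r_2(n))$.*

**Lemma 3.3.** *For $\mathcal Q$-almost every $\nu'$, the projection of $\nu'$ to $\mathbb R^3$ is $\mu$.*

*Proof.* Let $\mu'$ be the projection of $\nu$. Take a finite partition $\xi$ of $U'$ into sets of diameter less than $\delta$ with $\mu'$-null boundaries. Let $A=(\xi(x_0),\dots,\xi(x_n))$ be the itinerary of the random orbit.

Condition on the maps $g_k$, which are independent of $\theta_0$. By Lemma 3.2, the observed itinerary has conditional probability at most $\beta_\varepsilon e^{C\delta n}/(r_1(n)r_2(n))$. Therefore the Shannon entropy of $A$ satisfies
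$$H(A)\ge H(A\mid g_0,\dots,g_{n-1})\ge\mathbb E\log\big(r_1(n)r_2(n)\big)-C\delta n-\log\beta_\varepsilon .$$
On $\hat\Lambda$ we have $\rho_1+\rho_2=\log J$. So (5) gives $\liminf\frac1nH(A)\ge\int\log J\,d\mu'-C\delta$.

For an upper bound, fix $l\ge1$. Cut $A$ into blocks of length $l$ in the $l$ possible ways and average. By subadditivity and concavity of entropy,
$$H(A)\le\frac nl\,H\big(\xi(x_k),\dots,\xi(x_{k+l-1})\big)+O(l\log\#\xi),$$
where $k$ is chosen uniformly in $\{0,\dots,n-1\}$, independently of everything else. The law of $(x_k,\dots,x_{k+l-1})$ converges to that of $(x,fx,\dots,f^{l-1}x)$, with $x$ distributed as $\mu'$. Since the boundaries are null,
$$\frac1lH_{\mu'}\Big(\bigvee_{i<l}f^{-i}\xi\Big)\ge\int\log J\,d\mu'-C\delta .$$
Letting $l\to\infty$ and then $\delta\to0$ gives $h_{\mu'}(f)\ge\int\log J\,d\mu'$. By Corollary 2.2, $\mu'=\mu$.

Finally, $\mu$ is the $\mathcal Q$-average of the projections of the measures $\nu'$, and these projections are $f$-invariant. Since $\mu$ is ergodic, almost all of them equal $\mu$. ∎

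By Lemma 3.3 and the theorems of Birkhoff and Oseledets, $\mathcal Q$-almost every $\nu'$ satisfies
$$\int\rho_1\,d\nu'\le\chi_1,\qquad\int(\rho_1+\rho_2)\,d\nu'=\chi_1,\qquad\int\rho_3\,d\nu'=\chi_3.\tag{6}$$
In particular $\int\rho_2\,d\nu'\ge0$. In the next section we prove the opposite inequality on average.

**Proposition 3.4.** $\displaystyle\int\rho_2\,d\nu\le0$.

*Proof of Proposition 3.1.* By (6) and Proposition 3.4, $\int\rho_i\,d\nu'=\chi_i$ for $i=1,2,3$ and $\mathcal Q$-almost every $\nu'$. Thus $\hat\nu_\varepsilon(\rho_i)\to\chi_i$ in probability. By Lemma 3.3, $\hat\nu_\varepsilon(\psi)\to\int\psi\,d\mu$ in probability. We conclude by (5). ∎

## 4. The neutral exponent

In this section we prove Proposition 3.4. We must exclude that the first vector of the frame spends a positive fraction of the time close to the flow direction. The relevant quantities are the magnified coordinates of $X$ in the frame:
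$$w_k=\varepsilon^{-1}\langle e_2(k),X(x_k)\rangle,\qquad y_k=\varepsilon^{-1}\langle e_3(k),X(x_k)\rangle.$$

### 4.1. Evolution of the magnified coordinates

Write $[\sigma,X]=DX\,\sigma-D\sigma\,X$, and let $I_s$ be the indicator that the noise is switched on at time $s$. The Stratonovich chain rule gives
$$d\big(M_t^{-1}X(x_t)\big)=\varepsilon I_t\sum_jM_t^{-1}[\sigma_j,X](x_t)\circ dW^j_t.$$
Fix an integer $m\ge1$ and start from $\theta=(x,O)\in G$. In the stopped system, $x_t$ and $M_t^{\pm1}$ are bounded on $[0,m]$ by deterministic constants. Passing to the Itô form,
$$M_m^{-1}X(x_m)=X(x)+\varepsilon\Gamma_m+O(\varepsilon^2),\qquad\Gamma_m=\sum_j\int_0^mI_sM_s^{-1}[\sigma_j,X](x_s)\,dW^j_s.\tag{7}$$
By (4) and the Itô isometry, $\Gamma_m$ converges in $L^2$, uniformly in $\theta$, to the Gaussian vector
$$\Gamma^0_m=\sum_j\int_0^mD\Phi_s(x)^{-1}[\sigma_j,X](\Phi_sx)\,dW^j_s.$$
Multiply (7) by $O_m^TM_m=R_mO_0^T$, and put $b=(R_m)_{23}/r_2(m)$. The last two rows give
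$$y_m=r_3(m)\big(y_0+\langle e_3,\Gamma_m\rangle+O(\varepsilon)\big),\tag{8}$$
$$w_m=r_2(m)\big(w_0+by_0+\langle e_2+be_3,\Gamma_m\rangle+O(\varepsilon)\big).\tag{9}$$

By (g2) and (8) with $m=1$, we have $\mathbb E|y_{k+1}|\le\frac12\mathbb E|y_k|+C$. Since $|y_0|\le C/\varepsilon$,
$$\mathbb E|y_k|\le C\qquad\text{for all }k\ge k_0:=\lceil\log_2(1/\varepsilon)\rceil.\tag{10}$$

Let $\bar r_m(\theta)$ and $b_m(\theta)$ be the values of $r_2(m)$ and $b$ for $\varepsilon=0$. Put $\ell_m=e_2+b_me_3$ and
$$v_m(\theta)=\operatorname{Var}\langle\ell_m,\Gamma_m^0\rangle=\sum_j\int_0^m\big\langle\ell_m,D\Phi_s(x)^{-1}[\sigma_j,X](\Phi_sx)\big\rangle^2ds.$$
These are continuous functions on $G$. The quantities $\bar r_m^{\pm1}$, $|b_m|$ and $v_m$ are at most $e^{Cm}$, with $C$ independent of $m$.

The next lemma is the only place where assumption 2) is used.

**Lemma 4.1.** *Let $\theta=(x,O)\in\hat\Lambda$. Suppose that $x$ is regular, that its forward orbit is dense in $\Lambda$, and that $e_1$ is parallel to $X(x)$. Then $\liminf_mv_m(\theta)>0$.*

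*Proof.* All frames in this proof move with the deterministic flow. Let $e^s=\sum a_ie_i$ be a unit vector in $E^s_x$, so that $a_3\ne0$. We have
$$\langle e_2(m),D\Phi_me^s\rangle=\bar r_m(a_2+b_ma_3),\qquad \bar r_m\ge\|(D\Phi_m|E^{cu}_x)^{-1}\|^{-1}.$$
By domination, $a_2+b_ma_3\to0$. Hence $\ell_m\to\ell=e_2-(a_2/a_3)e_3$, which is normal to $E^{cs}_x$.

The vector $\ell(s)=(D\Phi_s(x)^T)^{-1}\ell$ is a nonzero normal to $E^{cs}_{\Phi_sx}$. It satisfies $\langle\ell(s),e_1(s)\rangle=0$ and $\langle\ell(s),e_2(s)\rangle=1/\bar r_s$. The angle between $E^s$ and $E^{cu}$ is bounded below, so
$$|\ell(s)|\le\frac C{\bar r_s}=\frac{C\,|X(\Phi_sx)|}{|X(x)|\,|\det D\Phi_s|E^{cu}_x|}\longrightarrow0\qquad(s\to\infty).$$
Moreover,
$$\frac d{ds}\langle\ell(s),\sigma_j(\Phi_sx)\rangle=-\langle\ell(s),[\sigma_j,X](\Phi_sx)\rangle.\tag{11}$$

Suppose that $\liminf v_m=0$. By Fatou's lemma, the right side of (11) vanishes for all $s\ge0$ and all $j$. Then $\langle\ell(s),\sigma_j(\Phi_sx)\rangle$ is constant and tends to zero, so it vanishes. Thus every $\sigma_j$ lies in $E^{cs}$ along a dense orbit. By continuity the same holds at every regular point, contradicting 2). ∎

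### 4.2. A balance identity

Let $Z$ be a standard Gaussian variable and define
$$H_m(\theta,w,y)=\mathbb E\log\big(1+\bar r_m|w+b_my+\sqrt{v_m}\,Z|\big)-\log(1+|w|).$$
We use the elementary inequalities
$$|\log(1+r|a|)-\log(1+r'|a|)|\le|\log(r/r')|,\qquad|\log(1+|a+a'|)-\log(1+|a|)|\le\log(1+|a'|).$$
They show that
$$|H_m(\theta,w,y)|\le Cm+\log(1+|y|),\tag{12}$$
with $C$ independent of $m$. By dominated convergence, $H_m$ extends continuously to $Y=G\times[-\infty,\infty]\times\mathbb R$, with $H_m(\theta,\pm\infty,y)=\log\bar r_m(\theta)$.

Now apply the same inequalities to (9). Since $r_2(m)$, $b$ and $\Gamma_m$ converge in $L^2$ uniformly in $\theta$,
$$\mathbb E\big[\log(1+|w_{k+m}|)-\log(1+|w_k|)\ \big|\ \theta_k\big]=H_m(\theta_k,w_k,y_k)+o(1)(1+|y_k|).\tag{13}$$
Here $m$ is fixed, and $o(1)$ tends to zero with $\varepsilon$, uniformly in $\theta_k$.

*Proof of Proposition 3.4.* Let $\tilde\nu_\varepsilon$ be the average over $k_0\le k<n$ of the laws of $(\theta_k,w_k,y_k)$. By (10), these measures are tight on $Y$. Pass to a subsequence converging to $\tilde\nu$. Then $\int|y|\,d\tilde\nu<\infty$, and the $\theta$-marginal of $\tilde\nu$ is $\nu$, because $k_0=o(n)$.

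Take expectations in (13) and average over $k$. The left side telescopes, and $0\le\log(1+|w_k|)\le\log(C/\varepsilon)$. So its average is $O(m|\log\varepsilon|/n)$, which tends to zero. By (10) and (12), $H_m$ is uniformly integrable. We obtain
$$\int H_m\,d\tilde\nu=0\qquad\text{for every }m\ge1.\tag{14}$$

By Birkhoff's theorem, $\rho_2^*(\theta)=\lim\frac1m\log\bar r_m(\theta)$ exists $\nu$-almost everywhere, and $\int\rho_2^*\,d\nu=\int\rho_2\,d\nu$. We claim that
$$\liminf_m\frac1mH_m(\theta,w,y)\ge\rho_2^*(\theta)\qquad\tilde\nu\text{-almost everywhere}.\tag{15}$$
This is clear where $w=\pm\infty$.

Consider the points with $w$ finite. For $\delta,R>0$, the open set $\{|\langle e_2,X(x)\rangle|>\delta,\ |w|<R\}$ is $\tilde\nu_\varepsilon$-null as soon as $\varepsilon R<\delta$. Hence it is $\tilde\nu$-null, and $\langle e_2,X(x)\rangle=0$ at almost every point with $w$ finite. Also $\theta\in\hat\Lambda$ almost everywhere, so $\langle e_3,X(x)\rangle=0$. Finally, $\mu$-almost every $x$ is regular and has a dense forward orbit. So Lemma 4.1 applies at almost every point with $w$ finite.

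Since $Z$ has a bounded density, $\inf_a\mathbb E\log|a+Z|>-\infty$. Therefore
$$H_m(\theta,w,y)\ge\log\bar r_m+\tfrac12\log v_m-C-\log(1+|w|),$$
and Lemma 4.1 gives (15).

By (12) we may apply Fatou's lemma to $H_m/m$. Then (14) and (15) give $\int\rho_2\,d\nu\le0$. ∎

## 5. Exponentially long times

We now return to equation (2).

*Proof of Theorem A.* Let $K\subset\mathcal B$ be the compact set containing $x_0$. Choose an integer $t_0$ with $\Phi_{t_0}(K)\subset\operatorname{int}U$. By (4), with probability tending to one, $\varphi_{0,t_0}$ maps $K$ into $U$ with bounded derivative and with Jacobian bounded below. Conditioned on this event, $x_{t_0}$ has density at most $e^{o(T)}$. Discarding a bounded time interval changes $\log s_i$ by a bounded amount. So we may suppose that $x_0\in U$ and that $T=n$ is an integer.

Since $n\le e^{c/\varepsilon^2}$ and $c<c_0$, the stopped system agrees with (2) up to time $n$ with probability tending to one.

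Choose measurably a frame $O(x_0)$ with plane $E^{cu}_{x_0}$. Fix three rotations $Q_1,Q_2,Q_3$ close to the identity whose first columns form a basis and whose third columns form a basis. The three states $(x_0,O(x_0)Q_j)$ belong to $G$. Proposition 3.1 applies to each of them, and (3) gives the statement on singular values.

The statement on time averages follows by applying Proposition 3.1 to $\int_0^1\psi\circ\Phi_s\,ds$ and using (4). ∎

Suppose now that 3) holds and that $x_0$ is deterministic. The process $s\mapsto\varepsilon^{-2}(x_{\varepsilon^2s}-x_0)$ has bounded drift and noise $S\,dW$. By the Gaussian upper bound [Aro], its density at $s=1$ is bounded by a constant. So $x_{\varepsilon^2}$ has density at most $C\varepsilon^{-6}$. The same bound holds for $x_1$, since the Jacobian of the flow is $\exp\int\operatorname{div}X$. As $\varepsilon^{-6}=e^{o(T)}$, Theorem A applies from time $1$.

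For the next section we record a uniform version. Fix $\eta>0$ and a bounded continuous $\psi$. We call an orbit of states *good on $[0,n]$* if
$$\Big|\frac1n\log r_i(n)-\chi_i\Big|\le\eta\quad(i=1,2,3),\qquad\Big|\frac1n\int_0^n\psi(x_t)\,dt-\int\psi\,d\mu\Big|\le\eta,$$
and *bad* otherwise.

**Corollary 5.1.** *Assume 1) and 3). Then $\mathbb P_\theta(\text{bad on }[0,n])\to0$ as $\varepsilon\to0$, uniformly over $\theta\in G$ and integers $n\in[\varepsilon^{-1},e^{c/\varepsilon^2}]$.*

*Proof.* Take any choice of $\theta_\varepsilon$ and $n_\varepsilon$. With probability tending to one, $\theta_1\in G$. Conditioned on this event, $x_1$ has density at most $C\varepsilon^{-6}$. Apply Proposition 3.1 from time $1$. ∎

## 6. Infinite time

Throughout this section we assume 1), 3) and 4). A large fluctuation can drive the state out of $G$. We show that the return to $G$ takes much less time than the stay there.

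### 6.1. Returning to $G$

Consider the control system $\dot x=X(x)+Su$, with frames moved by $\dot M=DX(x)M$. The *cost* of a control $u$ is $\frac12\int|u|^2dt$.

**Lemma 6.1.** *Let $h>0$. Every state $(x,O)$ with $x\in\overline{\mathcal B}$ can be steered into the interior of $G$, at some integer time, with cost less than $h$.*

*Proof.* Any piecewise $C^1$ path $\gamma$ is realized by the control $u=S^{-1}(\dot\gamma-X(\gamma))$. The path $\Phi_t(x')+t\zeta$, $0\le t\le1$, costs $O(|\zeta|^2)$. So small jumps have small cost.

With one small jump we enter $\mathcal B$. We follow the flow until we are close to $\Lambda$, and jump onto a forward orbit that is dense in $\Lambda$. We follow this orbit and jump to the point $p$ of assumption 4). Let $P$ be the plane of the frame on arrival at $p$.

If $P\not\supset E^s_p$, then $d(D\Phi_tP,E^{cu}_{\Phi_tp})\to0$ by domination, and it remains to follow the flow.

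Otherwise let $\mathbf n$ be normal to $P$, and let $e^s$ span $E^s_p$. Use the path $\Phi_t(p)+s\,k(t)$, $0\le t\le1$, where $k$ is smooth and compactly supported in $(0,1)$. This path ends at $f(p)$ and costs $O(s^2)$. Let $M(s)$ be the corresponding matrix at time $1$. By variation of constants,
$$\frac d{ds}\Big|_{s=0}\big\langle\mathbf n,M(s)^{-1}Df(p)e^s\big\rangle=-\int_0^1\big\langle\mathbf n,D\Phi_t(p)^{-1}D^2X(\Phi_tp)\big(k(t),D\Phi_t(p)e^s\big)\big\rangle\,dt.$$
Since $\mathbf n\perp e^s$, assumption 4) provides a vector $\zeta$ with $\langle\mathbf n,D^2X(p)(\zeta,e^s)\rangle\ne0$. Take $k$ to be $\zeta$ times a bump function supported near $t=0$. Then the derivative above is nonzero. So $M(s)P\not\supset E^s_{f(p)}$ for small $s\ne0$, and we conclude as in the first case. ∎

**Proposition 6.2.** *Let $K\subset\overline{\mathcal B}$ be compact, with $\Phi_m(K)\subset\operatorname{int}K$ for some integer $m\ge1$. There is $a\in(0,c)$ such that, with $L=\lceil e^{a/\varepsilon^2}\rceil$ and for every $\eta$ and $\psi$,*
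$$p_\varepsilon:=\sup_{x\in K}\ \sup_O\ \mathbb P_{(x,O)}(\text{bad on }[0,L])\longrightarrow0.$$

*Proof.* By (4) there is $c_1>0$ with the following property. Outside an event of probability $e^{-c_1/\varepsilon^2}$, an orbit starting in $K$ stays in a fixed bounded set during $[0,m]$ and lies in $K$ at time $m$. Take $0<a<\min(c,c_1)$ and $h=a/8$.

Let $\theta$ be a state over $K$, and let $u$ be given by Lemma 6.1. For additive noise, the state depends continuously on its initial value and on the path $\varepsilon W$ in the uniform norm. By Schilder's theorem ([FW]), $\varepsilon W$ stays in any given tube around $\int u$ with probability at least $e^{-2h/\varepsilon^2}$, for small $\varepsilon$. So all states near $\theta$ reach $G$ with at least this probability.

Once in $G$, the state remains there at any fixed later integer time with probability tending to one. By compactness there is a multiple $n_1$ of $m$ such that, for small $\varepsilon$,
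$$\mathbb P_\theta(\theta_{n_1}\in G)\ge e^{-3h/\varepsilon^2}\qquad\text{for all states }\theta\text{ over }K.$$

Make $N=\lceil e^{a/(2\varepsilon^2)}\rceil$ consecutive trials of length $n_1$. The probability that one of the exceptional events of the first paragraph occurs during the trials is at most $n_1Ne^{-c_1/\varepsilon^2}$. The probability that all trials start over $K$ and fail is at most $(1-e^{-3h/\varepsilon^2})^N$. Both bounds tend to zero.

So, with probability tending to one, the state enters $G$ at a stopping time $\tau\le n_1N=o(L)$, and $x_t$ stays bounded until then. The interval $[0,\tau]$ contributes $o(L)$ to $\log r_i(L)$ and to the integral of $\psi$. We conclude by the strong Markov property and Corollary 5.1, applied with $\eta/2$. ∎

### 6.2. Conditioned exponents

*Proof of Theorem B.* Choose $U$ and $\delta_0$ in Section 2 so small that the $\delta_0$-neighborhood of $U$ lies in $D$. Proposition 6.2 applies to $K=\overline D$. Fix a frame $O$ and $\eta\in(0,1)$, and divide $[0,T]$ into $N=\lfloor T/L\rfloor$ blocks of length $L$ and a remainder.

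We first bound the survival probability from below. Since $D$ is connected and $S$ is invertible, the orbit of $x$ reaches $U$ at time $1$ without leaving $D$ with positive probability. From $U$, it stays in $D$ for a unit of time and ends in $U$ with probability at least $1-e^{-c_0/\varepsilon^2}$. As $a<c_0$, for small $\varepsilon$ there is $c(x,\varepsilon)>0$ with
$$\mathbb P_x(\tau_D>T)\ge c(x,\varepsilon)\,2^{-N}\qquad\text{for all }T.$$

A block starting in $D$ is bad with conditional probability at most $p_\varepsilon$, whatever its initial frame. Summing over the possible sets of bad blocks,
$$\mathbb P_x(\tau_D>T\text{ and at least }\eta N\text{ blocks are bad})\le2^Np_\varepsilon^{\eta N}.$$
For small $\varepsilon$ we have $p_\varepsilon^\eta\le1/8$. Then the probability of having at least $\eta N$ bad blocks, conditioned on $\tau_D>T$, tends to zero as $T\to\infty$.

While the orbit is in $D$, the derivatives $\frac d{dt}\log r_i=\langle e_i,DX\,e_i\rangle$ are bounded. So a bad block contributes $O(L)$, and
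$$\limsup_{T\to\infty}\mathbb E_x\Big[\,\big|\tfrac1T\log r_i(T)-\chi_i\big|\ \Big|\ \tau_D>T\Big]\le C\eta .$$
Apply this to the three cyclic permutations of the standard frame and use (3). Since $\eta$ is arbitrary, the theorem follows. ∎

### 6.3. Stationary exponents

*Proof of Theorem C.* Fix $\eta>0$. We first choose a set $K$ as in Proposition 6.2 with $\limsup_{\varepsilon\to0}\mu_\varepsilon(K^c)\le\eta^2$.

If $\mathcal B$ is dense, take a large closed ball centered at $x_*$. Assumption 5) gives $f(K)\subset\operatorname{int}K$, and the uniform second moment gives the bound on the measure. Under the other hypothesis, take the union of $U$ and the given compact subset of $\mathcal B$.

Start with $x_0$ distributed as $\mu_\varepsilon$ and with any fixed frame. Every block of length $L$ starts from a point with law $\mu_\varepsilon$. So it is bad with probability at most $\mu_\varepsilon(K^c)+p_\varepsilon$, which is at most $2\eta^2$ for small $\varepsilon$.

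On each block, $|\log r_i|\le\int\|DX(x_t)\|\,dt$. By 5), $\int\|DX\|^2d\mu_\varepsilon\le C$. The Cauchy–Schwarz inequality and additivity now give
$$\mathbb E\Big|\frac1{NL}\log r_i(NL)-\chi_i\Big|\le C\eta\qquad\text{for every }N\ge1.$$
Using (3) for three frames and letting $N\to\infty$, we obtain $|\lambda_i(\varepsilon)-\chi_i|\le C\eta$ for small $\varepsilon$.

In the same way, $\int\psi\,d\mu_\varepsilon=\mathbb E\frac1L\int_0^L\psi(x_t)\,dt$ is within $C\eta$ of $\int\psi\,d\mu$. ∎

## 7. Appendix I: the volume estimate

*Proof of Lemma 3.2.* Let $B$ be the set in the statement. Write $P_k=P(O_k)$ and $A_k=Dg_k(x_k)$. Take $\delta_1$ so small that the $\delta_1$-neighborhood of $U$ lies in $U'$.

Consider any matrices $A_k'$ with $\|A_k'-A_k\|\le C\delta$, and the planes $P'_k=A'_{k-1}\cdots A_0'P_0$. As long as $d(P_k',P_k)\le\alpha$, property (g1) gives
$$d(P'_{k+1},P_{k+1})\le\tfrac12d(P'_k,P_k)+C'\delta .$$
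If $\delta_1$ is small, induction yields
$$d(P'_k,P_k)\le2C'\delta\le\min(\alpha,\pi/3)\qquad(0\le k\le n).\tag{16}$$

Let $\Sigma$ be an affine plane parallel to $P_0$. Let $\Psi$ be the restriction to $\Sigma$ of $g_{n-1}\circ\dots\circ g_0$, followed by the orthogonal projection onto $P_n$.

*The map $\Psi$ is injective on $B\cap\Sigma$.* For two distinct points $x_0',x_0''$ of this set we have
$$x'_{k+1}-x''_{k+1}=A'_k(x_k'-x_k''),\qquad A_k'=\int_0^1Dg_k\big(x_k''+s(x_k'-x_k'')\big)\,ds.$$
These matrices are within $C\delta$ of $A_k$. So $x_n'-x_n''$ is a nonzero vector of a plane $P_n'$ satisfying (16). Its projection onto $P_n$ is therefore nonzero.

*The Jacobian of $\Psi$ is large.* For $x_0'\in B\cap\Sigma$, apply (16) with $A'_k=Dg_k(x_k')$. The logarithms of the area expansions of $A'_k|P'_k$ and $A_k|P_k$ differ by at most $C''\delta$. The final projection multiplies area by at least $\frac12$. Hence
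$$\operatorname{Jac}\Psi(x_0')\ge\tfrac12e^{-C''\delta n}r_1(n)r_2(n).$$

The set $\Psi(B\cap\Sigma)$ lies in a disc of radius $\delta$. By the change of variables formula, $B\cap\Sigma$ has area at most $2\pi\delta^2e^{C''\delta n}/(r_1(n)r_2(n))$. Only the planes $\Sigma$ within distance $\delta$ of $x_0$ meet $B$. Fubini's theorem gives the result, provided $4\pi\delta_1^3\le1$. ∎

## 8. Appendix II: the Lorenz equations

In this section we prove Corollary D. By Tucker's theorem [Tu] (see also [MPP]), the field (1) has an attractor $\Lambda$ that satisfies 1) and contains the origin.

The eigenvalues of $DX(0)$ are $\kappa_\pm=(-11\pm\sqrt{1201})/2$ and $-8/3$. The corresponding eigenvectors are $u_\pm=(10,10+\kappa_\pm,0)$ and $\mathbf z=(0,0,1)$. By domination, $E^s_0=\mathbb Ru_-$ and $E^{cu}_0=\operatorname{span}(u_+,\mathbf z)$.

**Assumption 5).** With $x_*=(0,0,38)$,
$$\langle X(p),p-x_*\rangle=-10p_1^2-p_2^2-\tfrac83p_3(p_3-38),$$
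and $DX$ is affine.

**Assumption 4).** At the origin,
$$D^2X(\zeta,u_-)=\big(0,\ -10\zeta_3,\ 10\zeta_2+(10+\kappa_-)\zeta_1\big).$$
These vectors fill the plane $\{p_1=0\}$, which does not contain $u_-$.

**Assumption 2).** The attractor contains the unstable manifold of the origin. Solving $X(p(s))=\kappa_+s\,p'(s)$ to second order, we parametrize it as
$$p(s)=su_++\gamma s^2\mathbf z+O(s^3),\qquad\gamma=\frac{10(10+\kappa_+)}{2\kappa_++8/3}>0.$$
As $s\to0$, the planes $E^{cs}_{p(s)}$ converge to $\operatorname{span}(u_+,u_-)=\{p_3=0\}$. Consequently:

$(\star)$ *there are no vectors in $E^{cs}_{p(s)}$ whose directions converge to that of $\mathbf z$ as $s\to0$.*

Suppose that a field $\sigma$ lies in $E^{cs}$ at every regular point. In each of the three cases we contradict $(\star)$.

*Rotation noise.* Here $\sigma(p(s))=(10+\kappa_+)s\,\mathbf z+O(s^2)$.

*Scalar noise.* Here $\sigma(p(s))-X(p(s))/\kappa_+=-\gamma s^2\mathbf z+O(s^3)$.

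*Constant noise $\sigma\ne0$.* Letting $s\to0$ gives $\sigma\in\operatorname{span}(u_+,u_-)$.

Next, $\Lambda$ contains a regular orbit converging to the origin. Indeed, a dense orbit spends arbitrarily long times in a fixed small ball around the origin, and a limit of its entry points lies on the stable manifold. Along this orbit, $X/|X|$ accumulates only on vectors lying both in $E^{cu}_0$ and in the stable eigenspace, that is, on $\pm\mathbf z$. Hence $\sigma\in\operatorname{span}(u_-,\mathbf z)$ as well, and we may take $\sigma=u_-$.

Identity (11) holds for a normal to $E^{cs}$ transported along any regular orbit. It shows that $DX(p)u_-=[\sigma,X](p)$ also lies in $E^{cs}_p$. But $\kappa_++\kappa_-=-11$, so
$$DX(p(s))u_--\kappa_-u_-=10s\,(20+\kappa_++\kappa_-)\,\mathbf z+O(s^2)=90s\,\mathbf z+O(s^2).$$
This contradicts $(\star)$ and completes the proof of Corollary D. ∎
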